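\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Local exactness of Rockland complexes on Carnot groups}
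\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Poincar\'e lemma holds for all formally exact Rockland complexes on a Carnot group if and only if the group is abelian or a M\'etivier group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Lewy \cite{L} showed that a linear equation which can be solved in formal power series need not have any local solution. Two classical theorems exclude this behaviour. The first says that a formally exact elliptic complex with analytic coefficients is locally exact; see \cite{Sp}. The second concerns a single homogeneous left invariant operator $D$ on a graded nilpotent group. If $D$ is surjective in every nontrivial irreducible unitary representation, then its adjoint is hypoelliptic by the theorem of Rockland \cite{Ro} and Helffer--Nourrigat \cite{HN}, and so $D$ is locally solvable.

Rockland complexes are the counterpart of elliptic complexes in this nilpotent setting. Their parametrices, regularity theory and Hodge theory are available in great generality \cite{DH}. Local exactness has been established for particular families, by methods special to each. For the tangential Cauchy--Riemann complex, it goes back to Andreotti and Hill \cite{AH}. The Rumin complexes \cite{Ru,BFP} and the flat BGG complexes of \cite{CSS} inherit it from the de Rham complex. In the classical counterexamples \cite{L,AFN}, the Rockland condition fails as well.

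This leaves the question whether the two classical theorems have a common extension: is a formally exact Rockland complex always locally exact? In other words, can an overdetermined system satisfying the Rockland condition be solved locally whenever its compatibility conditions hold? We have not seen this stated as a conjecture, and to our knowledge it has not been decided for any nonabelian group. We answer it for every Carnot group.

Let $G$ be a Carnot group. Thus $G$ is connected and simply connected, and its Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$ is graded and generated by $\g_1$. For $\tau\in\g_2^*$, let $\omega_\tau(x,x')=\tau([x,x'])$, $x,x'\in\g_1$. One calls $G$ a \emph{M\'etivier group} if it has step two and $\omega_\tau$ is nondegenerate for all $\tau\neq0$. Examples are the Heisenberg groups and their quaternionic and octonionic analogues.

Let $U=\bigoplus_kU_k$ be the graded algebra of complex left invariant differential operators on $G$. A \emph{homogeneous complex} is a finite sequence $D_0,D_1,\dots$ of matrices over $U$, of sizes $p_{j+1}\times p_j$, with $D_{j+1}D_j=0$. We require that there are integer weights $w^j_b$ such that the $(a,b)$ entry of $D_j$ is homogeneous of degree $w_a^{j+1}-w_b^j$. Every left $U$-module $\cV$ then gives a complex
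\begin{equation}
\label{cx}
0\to\cV^{p_0}\xrightarrow{D_0}\cV^{p_1}\xrightarrow{D_1}\cV^{p_2}\to\dots\to0 .
\end{equation}
In a given degree $q$, we call the homogeneous complex
\begin{itemize}
\item \emph{formally exact}, if (\ref{cx}) is exact there for the module of formal power series at the identity $e$;
\item \emph{Rockland}, if (\ref{cx}) is exact there for the smooth vectors $\cH_\pi^\infty$ of every nontrivial irreducible unitary representation $\pi$;
\item \emph{locally exact}, if (\ref{cx}) is exact there for the module $C_e^\infty$ of smooth germs at $e$.
\end{itemize}
Formal power series form the linear dual of $U$. So formal exactness says that every row $P$ over $U$ with $PD_{q-1}=0$ has the form $P'D_q$, i.e., that $D_q$ generates all compatibility conditions for $D_{q-1}$. For abelian $G$, the Rockland condition is ellipticity.

Our result is the following.

\begin{thm}
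\label{main}
Let $G$ be a Carnot group.
\begin{enumerate}
\item Suppose that $G$ is abelian or a M\'etivier group. If a homogeneous complex on $G$ is formally exact and Rockland in a degree $q\geq1$, then it is locally exact in degree $q$.
\item On every other $G$ there is a homogeneous complex which is formally exact in all positive degrees and Rockland in all degrees, but is not locally exact in degree $1$. In fact, there is an infinite dimensional space of smooth germs $f$ with $D_1f=0$, no nonzero element of which equals $D_0u$ for a distribution germ $u$.
\end{enumerate}
\end{thm}

The abelian case is classical. The closest earlier result for the other groups in (1) is M\'etivier's theorem \cite{M} that hypoelliptic homogeneous left invariant operators on them are analytic hypoelliptic. We need a version for systems of mixed order, and we include a proof. With it, (1) follows by the strategy of the elliptic case.

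For (2), we make the compatibility conditions admit data which are too irregular for the system to be solved. The data are modelled on the nonanalytic solutions of Baouendi and Goulaouic \cite{BG}. They are tested against dilates of a function in the kernel of an adjoint operator, as in the work of Corwin and Rothschild \cite{CR}. In step three, the search for nonanalytic solutions usually leads to a nonlinear eigenvalue problem \cite{He,CHL}. We avoid it by adjoining to $U$ a root of a central element, after which an ordinary eigenfunction is enough.

In Section \ref{sec:models} we give two examples, and we show that each group in (2) has a quotient resembling one of them. In Section \ref{sec:nonexact} we construct the complexes and prove (2). Part (1) is proved in Section \ref{sec:exact}. We treat only left invariant complexes on Carnot groups. Variable coefficients, and gradings not generated in degree one, are not considered.

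Throughout, $c$ and $C$ denote positive constants which may change from line to line.

\section{Model groups and their representations}
\label{sec:models}

We start with the two smallest groups covered by Theorem \ref{main}(2).

\begin{ex}
On $\R^4$ consider the vector fields
\[
X=\partial_x+2y\partial_t,\qquad Y=\partial_y-2x\partial_t,\qquad S=\partial_s,\qquad T=\partial_t.
\]
They define the product of the Heisenberg group and a line. The Lewy operator $X+iY$ commutes with the heat operator $T-S^2$, and we take their Koszul complex
\[
D_0u=\big((X+iY)u,\ (T-S^2)u\big),\qquad D_1(f_1,f_2)=(T-S^2)f_1-(X+iY)f_2 .
\]
It is formally exact in positive degrees, because the principal symbols of the two operators form a regular sequence. In an irreducible unitary representation, $T-S^2$ acts by a scalar $i\tau+\eta^2$ with $\tau,\eta$ real. If this scalar is zero and the representation is nontrivial, then it is a character in which $X+iY$ is nonzero. So the complex is Rockland in all degrees.

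Let $h=t^{-1/2}\exp(-(s-1)^2/4t)$ for $t>0$ and $h=0$ for $t\leq0$. Near the origin, $h$ is smooth and $D_1(h,0)=0$. A smooth solution of $D_0u=(h,0)$ would restrict on $s=0$ to a solution of $(X+iY)u=h(t,0)$. By Lewy's theorem \cite{L}, the real function $h(t,0)$ would then be analytic at $0$, which it is not.
\end{ex}

\begin{ex}
The Engel group is defined by
\[
X=\partial_x,\qquad Y=\partial_y+x\partial_z+\tfrac12x^2\partial_w,\qquad Z=\partial_z+x\partial_w,\qquad W=\partial_w .
\]
There is now no central vector field of degree one like $S$. However, $WY-\frac12Z^2$ is central, and on functions $e^{i\omega w+\la y}F(x)$ it acts as $\la W$. The analogue of the heat equation is a relation $\la^3=\mathrm{const}\cdot\omega$. If $\la$ is allowed as a new central operator, we can also form $-X^2-(Y-\la)^2$. This acts on $F$ as the self-adjoint operator $-\partial_x^2+\omega^2x^4/4$, even when $\la$ is not imaginary.
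\end{ex}

The general case reduces to the following common generalization.

\begin{prop}
\label{model}
Suppose that $G$ is neither abelian nor a M\'etivier group. Then there is a graded ideal $\fn\subset[\g,\g]$ such that $\g/\fn$ has step $r\in\{2,3\}$ and has a basis
\[
X_1,\dots,X_n,\qquad Y_1,\dots,Y_k,\qquad Z_1,\dots,Z_n,\qquad W\qquad(n,k\geq1),
\]
of respective degrees $1$, $1$, $r-1$ and $r$, with the following properties. The span $\fp$ of the $Y_l$, the $Z_j$ and $W$ is an abelian ideal, and $[X_i,Z_j]=\delta_{ij}W$. If $r=2$, all other brackets vanish.
\end{prop}

\begin{proof}
Suppose that $\omega_\tau$ is degenerate for some $\tau\neq0$. Take $\fn=\ker\tau\oplus\g_3\oplus\cdots$. Let the $Y_l$ be a basis of the radical of $\omega_\tau$, and let the $X_j,Z_j$ be a symplectic basis of a complement.

Otherwise $\g_3\neq0$. For $0\neq X\in\g_1$, the map $\ad X:\g_1\to\g_2$ is onto and kills $X$, so $\dim\g_2<\dim\g_1$. Choose $0\neq\ell\in\g_3^*$ and take
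\[
\fn=\{Z\in\g_2:\ell([\g_1,Z])=0\}\oplus\ker\ell\oplus\g_4\oplus\cdots .
\]
In the quotient, the bracket of the first two layers is nondegenerate in the second variable. Let the $Z_j$ be a basis of the second layer, and choose the $X_j$ dual to them. Let the $Y_l$ be a basis of the elements of $\g_1$ commuting with all $Z_j$. Then $k=\dim\g_1-n\geq1$. By the Jacobi identity, $[Y_l,Y_{l'}]$ commutes with $\g_1$, so it is zero.
\end{proof}

We keep this notation until the end of Section \ref{sec:nonexact}. Write $[X_i,Y_l]=\sum_jc^l_{ij}Z_j$, where $c^l_{ij}=0$ if $r=2$. The Jacobi identity gives $c^l_{ij}=c^l_{ji}$. Let $q_l(x)=\frac12\sum c^l_{ij}x_ix_j$. Then $[X_i,q_l(Z)]=W[X_i,Y_l]$, so the elements
\[
Q_l=WY_l-q_l(Z)
\]
are central in the enveloping algebra of $\g/\fn$.

Let $\fa$ be the span of the $X_j$. We write the elements of $G/\exp\fn$ as $\exp(p)\exp(x)$, with $x\in\fa=\R^n$ and $p=(y,z,w)\in\fp$. An element $V\in\fp$ acts as the derivative in $p$ in the direction $e^{\ad x}V$. The field $X_j$ is $\partial_{x_j}$ plus derivatives in $z$ and $w$ with coefficients polynomial in $x$.

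Fix $\gamma=1+i$. For $\theta>0$ let $E_\theta=\exp(i\theta^rw+\gamma\theta y_1)$. The formula
\[
a\big(E_\theta F(x)\big)=E_\theta\,\rho_\theta(a)F(x),\qquad a\in U,
\]
defines a homomorphism $\rho_\theta$ from $U$ to the Weyl algebra of $\R^n$. It kills $\fn$, and
\begin{equation}
\label{rho}
\begin{aligned}
\rho_\theta(X_j)&=\partial_j+i\theta^rA_j(x),&\qquad\rho_\theta(Z_j)&=i\theta^rx_j,\\
\rho_\theta(Y_l)&=\delta_{l1}\gamma\theta+i\theta^rq_l(x),&\rho_\theta(W)&=i\theta^r .
\end{aligned}
\end{equation}
Here the $A_j$ are real quadratic forms if $r=3$, and they vanish if $r=2$.

We adjoin to $U$ a central variable $\Lambda$ of degree one, and put $\rho_\theta(\Lambda)=\theta$. If $b\in U[\Lambda]$ is homogeneous of degree $d$, then
\begin{equation}
\label{scale}
\rho_\theta(b)\big(F(\theta\,\cdot)\big)=\theta^d\big(\rho_1(b)F\big)(\theta\,\cdot).
\end{equation}
It follows that the ideal $I=\bigcap_{\theta>0}\ker\rho_\theta$ is graded. Let $B=U[\Lambda]/I$. By (\ref{rho}), the relations
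\begin{equation}
\label{rel}
\fn=0,\qquad W=i\Lambda^r,\qquad Q_l=\delta_{l1}\gamma\Lambda W
\end{equation}
hold in $B$. In particular, $B$ is a finitely generated graded $U$-module.

We will use a standard fact about a sub-Laplacian $\cL=-\sum V^2$ on any Carnot group, where $V$ runs over a basis of $\g_1$. In a nontrivial irreducible unitary representation $\pi$, the closure of $\pi(\cL)$ is positive and self-adjoint with compact resolvent, and $\cH_\pi^\infty$ is the intersection of the domains of its powers \cite{HN,ER}. A vector in its kernel would be $G$-invariant. Hence $\pi(\cL)$ is bijective on $\cH^\infty_\pi$.

Here we form $\cL$ from the basis of Proposition \ref{model}. Let $\cL'\in U[\Lambda]$ be obtained from $\cL$ by replacing $Y_1$ with $Y_1-\gamma\Lambda$. Then
\[
T:=\rho_1(\cL')=
\begin{cases}
-\Delta+|x|^2,&r=2,\\
-\sum_j(\partial_j+iA_j)^2+\sum_lq_l^2,&r=3.
\end{cases}
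\]
This is $\pi_0(\cL)$, where $\pi_0$ is the irreducible unitary representation on $L^2(\R^n)$ given by (\ref{rho}) with $\theta=1$ and with $\gamma$ replaced by $0$. The smooth vectors of $\pi_0$ are the Schwartz functions. So we can fix $\mu>0$ and $\psi\in\cS(\R^n)$ with
\[
T\psi=\mu\psi,\qquad\|\psi\|=1.
\]
If $r=2$, we take $\psi$ to be the Gaussian.

\section{Construction of the nonexact complexes}
\label{sec:nonexact}

\begin{df}
Let $P=\cL'-\mu\Lambda^2$ and $M=B/BP$. We define $D_\bullet$ to be the sequence of matrices in a minimal graded free resolution of the left $U$-module $M$.
\end{df}

Since $U$ is Noetherian and has finite global dimension, $D_\bullet$ is a homogeneous complex. It is formally exact in positive degrees by construction. The cohomology of (\ref{cx}) is $\Ext_U^\bullet(M,\cV)$.

The Weyl algebra has no zero divisors and $\rho_\theta(P)\neq0$. So right multiplication by $P$ gives an exact sequence
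\begin{equation}
\label{ses}
0\to B\xrightarrow{\ \cdot P\ }B\to M\to0 .
\end{equation}
The right multiplications on $B$ make each $\Ext^j_U(B,\cV)$ a left $B$-module.

\begin{prop}
\label{rockland}
The complex $D_\bullet$ is Rockland in all degrees.
\end{prop}

We first compare the actions of $U$ on $\cV$ and on $\Ext^j_U(B,\cV)$.

\begin{lem}
\label{bimod}
If $a\in U$ is bijective on $\cV$, then it is bijective on $\Ext^j_U(B,\cV)$. If $a$ is zero on $\cV$, then it is nilpotent on $\Ext^j_U(B,\cV)$.
\end{lem}

\begin{proof}
Call a $U$-bimodule good if it is finitely generated on the left, and if each element is killed by all sufficiently long products of operators $\ad X$, $X\in\g$. The bimodule $B$ is good.

A good bimodule is generated on the left by a finite dimensional $\ad\g$-stable subspace $F$. It is then a quotient of the good bimodule $U\otimes F$, on which
\[
(b\otimes v)X=bX\otimes v-b\otimes[X,v].
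\]
The kernel is again good. So $B$ has a resolution by bimodules of the form $U\otimes F$. These are free on the left, and we use them to compute $\Ext$.

The space $F$ has a $\g$-stable flag with trivial one-dimensional quotients. Hence the $U$-module $\Hom_U(U\otimes F,\cV)$ has a finite filtration with all quotients isomorphic to $\cV$. So $a$ is bijective, respectively nilpotent, on each term of the complex computing $\Ext$, and therefore on its cohomology.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rockland}]
Let $\pi$ be a nontrivial irreducible unitary representation of $G$. By (\ref{ses}), it is enough to show that $P$ is bijective on $\mathcal E=\Ext^j_U(B,\cH_\pi^\infty)$ for each $j$. By Lemma \ref{bimod}, we have $\mathcal E=0$ as soon as some element of $I\cap U$ acts in $\pi$ by a nonzero scalar.

Suppose that $\pi(\fn)\neq0$. The last of the ideals $\fn,[\g,\fn],[\g,[\g,\fn]],\dots$ which is not killed by $\pi$ acts by scalars, by Schur's lemma. So $\mathcal E=0$.

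Suppose that $\pi(\fn)=0$ and $\pi(W)=i\omega\neq0$. By (\ref{rel}), $Q_1^r+i\gamma^rW^{r+1}$ vanishes in $B$. It acts in $\pi$ by the scalar
\[
\pi(Q_1)^r-(i\gamma)^r\omega^{r+1}.
\]
The number $\pi(Q_1)$ is real, since $Q_1$ is formally self-adjoint. The numbers $(i\gamma)^2=-2i$ and $(i\gamma)^3=2+2i$ are not real. So again $\mathcal E=0$.

Finally, suppose that $\pi(\fn)=0$ and $\pi(W)=0$. By Lemma \ref{bimod}, $\cL$ is bijective on $\mathcal E$, while $W$, and hence $\Lambda$, is nilpotent. Since $\Lambda$ is central and $P\in\cL+\Lambda B$, the operator $P$ is bijective.
\end{proof}

We now produce the data for which there is no solution. Let $\theta_k=2^k$ and $\psi_k(x)=\psi(\theta_kx)$. For a bounded sequence $(c_k)$, put
\begin{equation}
\label{data}
h(b)=\sum_{k\geq1}c_ke^{-\theta_k}E_{\theta_k}\,\rho_{\theta_k}(b)\psi_k,\qquad b\in B.
\end{equation}
The series converges with all derivatives for $|y_1|<1$. After pulling back to $G$, it defines $h\in\Hom_U(B,C_e^\infty)$. Let $\mathcal D'_e$ denote the module of distribution germs.

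\begin{prop}
\label{nosol}
If $h=P\varphi$ for some $\varphi\in\Hom_U(B,\mathcal D'_e)$, then $c_k\to0$.
\end{prop}

This implies Theorem \ref{main}(2). Indeed, the connecting map of (\ref{ses}) sends $h$ to a class in $\Ext^1_U(M,C_e^\infty)$. Its image in $\Ext_U^1(M,\mathcal D'_e)$ vanishes only if $h=P\varphi$ as above. So we have a linear map
\[
\ell^\infty\to\Ext^1_U(M,C_e^\infty)\to\Ext_U^1(M,\mathcal D'_e)
\]
whose kernel consists of null sequences. Its image is therefore infinite dimensional.

To prove the proposition, we eliminate $\Lambda$ and the $Y_l$. Let $\fh\subset\g/\fn$ be the ideal spanned by the $X_j$, the $Z_j$ and $W$. The corresponding group $H$ has coordinates $(x,z,w)$ and Haar measure $dx\,dz\,dw$. The fields in $\fh$ do not involve $y$. By (\ref{rel}),
\[
W(Y_l-\delta_{l1}\gamma\Lambda)=q_l(Z)\quad\text{in }B.
\]
So $W^2\cL'$ is equal in $B$ to
\[
\cL^\flat=
\begin{cases}
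-W^2\sum_j(X_j^2+Z_j^2),&r=2,\\
-W^2\sum_jX_j^2-\sum_lq_l(Z)^2,&r=3.
\end{cases}
\]
Put
\[
R=W^{2r}\sum_{j=0}^{r-1}(\cL')^j(\mu\Lambda^2)^{r-1-j},\qquad K=(\cL^\flat)^r+\mu^rW^{2r+2}.
\]
Since $\Lambda^{2r}=-W^2$, we have $RP=K$ in $B$. The operator $K$ is a formally self-adjoint homogeneous left invariant operator on $H$. By (\ref{scale}), $\rho_\theta(P)$ kills $\psi(\theta\,\cdot)$. Hence
\begin{equation}
\label{kernel}
KF_\omega=0,\qquad\text{where }F_\omega(x,z,w)=e^{i\omega w}\psi(\omega^{1/r}x),\quad\omega>0.
\end{equation}

The terms of (\ref{data}) are exponentially small in $\theta_k$. To detect them, we need a solution of $Kg=0$ which decays faster than exponentially in the homogeneous norm
\[
\nu(x,z,w)=\max\big(|x|,\ |z|^{1/(r-1)},\ |w|^{1/r}\big).
\]

\begin{lem}
\label{test}
There is a smooth function $g$ on $H$ with the following properties.
\begin{enumerate}
\item $Kg=0$.
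\item Each partial derivative of $g$ is $O(\exp(-c\nu^{3/2}))$ for some $c>0$.
\item $\int_HF_1\bar g\neq0$, and $\int_HF_\omega\bar g=0$ if $\omega\notin(\frac12,2)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{nosol}]
The distribution $u=\varphi(1)$ is killed by $\fn$, so near $e$ it descends to $G/\exp\fn$. Apply $R$ to the equation $P\varphi=h$ and evaluate at $1\in B$. This gives
\[
Ku=f:=\sum_kc_kr_ke^{-\theta_k}e^{\gamma\theta_ky_1}F_{\theta_k^r},\qquad
r_k=r\,(i\theta_k^r)^{2r}(\mu\theta_k^2)^{r-1}.
\]
The function $f$ is bounded on $\{|y|\leq\frac12\}\times H$.

Choose real cutoffs $\chi_1(y)$ and $\chi(x,z,w)$ with small supports, such that $\int\chi_1=1$ and $\chi=1$ near the origin. Let $g_k=g(\theta_kx,\theta_k^{r-1}z,\theta_k^rw)$ and
\[
t_k=\chi_1(y)\,e^{-\bar\gamma\theta_ky_1}\,\chi g_k .
\]
By homogeneity $Kg_k=0$, so $K(\chi g_k)$ is supported where $\nu\geq c$. Since $u$ has finite order, Lemma \ref{test}(2) gives
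\[
\int f\bar t_k=\langle u,\overline{Kt_k}\rangle=O\big(\exp(-c\theta_k^{3/2})\big).
\]
Replacing $\chi$ by $1$ changes the left side by an error of the same type. After this replacement, only the $k$th term of $f$ contributes, by Lemma \ref{test}(3). Its contribution is $c_kr_ke^{-\theta_k}\theta_k^{-d}\int F_1\bar g$, where $d$ is the homogeneous dimension of $H$. Hence $c_k\to0$.
\end{proof}

It remains to prove Lemma \ref{test}. We use a Gelfand--Shilov space. Give multiplication by a coordinate the weight $1$, and a partial derivative the weight $r-1$. Let $\cG(\R^N)$ consist of the Schwartz functions $F$ for which there is $C$ with
\begin{equation}
\label{GS}
\|\mathsf w F\|_{L^2}\leq C^{m+1}m^{2m/3}
\end{equation}
for every word $\mathsf w$ of total weight $m$ in these operators. (We put $0^0=1$.)

It is enough to check (\ref{GS}) for the words $x^\alpha\partial^\beta$. Indeed, ordering a word of weight $m$ produces at most $2^mm^j$ monomials of weight $m-rj$, and $2r/3\geq1$. By the Sobolev inequality, (\ref{GS}) also holds for the supremum norm with any fixed polynomial weight.

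The spaces $\cG$ are stable under linear changes of variables and under tensor products. They are also stable under multiplication by $e^{ip}$, where $p$ is a real homogeneous polynomial of degree $r$. This is because conjugation by $e^{ip}$ replaces $\partial_j$ by $\partial_j+i\partial_jp$, which has the same weight.

\begin{lem}
\label{psi}
The eigenfunction $\psi$ belongs to $\cG(\R^n)$.
\end{lem}

\begin{proof}
This is clear for the Gaussian, so let $r=3$. We first use Agmon's method \cite{Ag}. Let $\mathfrak t(v)=\sum_V\|\pi_0(V)v\|^2$ be the quadratic form of $T$, and let $\langle x\rangle=(1+|x|^2)^{1/2}$. Since $Z_j\in[\g_1,\g_1]$ and $\pi_0(Z_j)=ix_j$, we have
\[
\Big|\int x_j|v|^2\Big|\leq C\,\mathfrak t(v).
\]
Choose finitely many functions $\chi_\iota$ with bounded gradients and $\sum\chi_\iota^2=1$. We arrange that one has compact support, and that on the support of each of the others some $\pm x_j$ is at least $c\langle x\rangle$. Applying the inequality to the $\chi_\iota v$, we get
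\[
\int\langle x\rangle|v|^2\leq C\big(\mathfrak t(v)+\|v\|^2\big).
\]
Take $v=e^\phi\psi$ with $\phi=\min(\eps\langle x\rangle^{3/2},N)$. Then $\mathfrak t(v)=\int(\mu+|\nabla\phi|^2)|v|^2$ and $|\nabla\phi|^2\leq3\eps^2\langle x\rangle$. For small $\eps$ it follows that $\int\langle x\rangle|v|^2\leq C\|v\|^2$. So $\|v\|$ is controlled by the norm of $v$ on a fixed ball, uniformly in $N$. Thus $\exp(\eps\langle x\rangle^{3/2})\psi\in L^2$.

This gives (\ref{GS}) for the words $x^\alpha$. It also holds for $x^\alpha\partial_j$, since
\[
\|x^\alpha\partial_j\psi\|^2\leq\|x^{2\alpha}\psi\|\,\|\partial_j^2\psi\|+\|(\partial_jx^{2\alpha})\psi\|\,\|\partial_j\psi\|.
\]

We now prove by induction on $|\beta|$ that
\[
\|x^\alpha\partial^\beta\psi\|\leq C_0^{m+1}C_1^{|\beta|}m^{2m/3},\qquad m=|\alpha|+2|\beta|.
\]
Choose $C_0\geq1$ so that this holds for $|\beta|\leq1$ with $C_1=1$. For $|\beta|\geq2$, write $\partial^\beta\psi=\partial_i\partial_jF$ with $F=\partial^{\beta'}\psi$. Since $\|\partial_i\partial_jv\|\leq\|\Delta v\|$, we have
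\[
\|x^\alpha\partial^\beta\psi\|\leq\|x^\alpha\partial^{\beta'}\Delta\psi\|+\|[\Delta,x^\alpha]F\|+\|[\partial_i\partial_j,x^\alpha]F\|.
\]
The equation $T\psi=\mu\psi$ expresses $\Delta\psi$ through monomials of weight at most $4$ containing at most one derivative. By the Leibniz rule, the right side is therefore at most a sum of boundedly many terms $Cm^l\|x^{\alpha''}\partial^{\beta''}\psi\|$. In each of them, $l\geq0$, $|\beta''|<|\beta|$ and $|\alpha''|+2|\beta''|\leq m-3l$. By induction, each term is at most $CC_0^{m+1}C_1^{|\beta|-1}m^{2m/3}$. The induction closes if $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{test}]
For $s,x\in\fa$, let $p(s,x)$ be the $w$-coordinate of $\exp(s)\exp(x)$. It is a real homogeneous polynomial of degree $r$, and $p(0,x)=0$. The left translate $F_\omega(\exp(s)\,\cdot)$ is
\begin{equation}
\label{transl}
e^{i\omega(w+s\cdot z+p(s,x))}\,\psi\big(\omega^{1/r}(x+s)\big).
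\end{equation}
By Lemma \ref{psi}, the function $\Psi(s,x)=e^{ip(s,x)}e^{-|s|^2}\psi(x+s)$ lies in $\cG(\R^{2n})$. Choose a function $\alpha$ of Gevrey class $4/3$, with compact support in $(\frac12,2)$ and with $\alpha(1)=1$. Define
\[
a(\omega,\zeta,x)=\alpha(\omega)\,\Psi\big(\omega^{1/r-1}\zeta,\ \omega^{1/r}x\big),\qquad
g=\iint e^{i(\omega w+\zeta\cdot z)}a(\omega,\zeta,x)\,d\zeta\,d\omega .
\]
The substitution $\zeta=\omega s$ shows that $g$ is a superposition of the functions (\ref{transl}). So (1) follows from (\ref{kernel}). By Fourier inversion,
\[
\int_HF_\omega\bar g=(2\pi)^{n+1}\,\overline{\alpha(\omega)}\,\omega^{-n/r},
\]
which gives (3).

For (2), multiplication of $g$ by $z$ or $w$ corresponds to differentiation of $a$ in $\zeta$ or $\omega$. On the factor $\Psi$, the operator $\omega^k\partial_\omega^k$ acts as $E(E-1)\cdots(E-k+1)$, where
\[
E=(\tfrac1r-1)\,s\cdot\partial_s+\tfrac1r\,x\cdot\partial_x
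\]
has weight $r$. Using (\ref{GS}) and $4/3\leq2r/3$, we obtain for all $k$
\[
|x|^k|g|\leq C^{k+1}k^{2k/3},\qquad|z|^k|g|\leq C^{k+1}k^{2(r-1)k/3},\qquad|w|^k|g|\leq C^{k+1}k^{2rk/3}.
\]
Optimizing in $k$ gives $|g|\leq C\exp(-c\nu^{3/2})$. A fixed derivative of $g$ is treated in the same way.
\end{proof}

\section{Exactness on M\'etivier groups}
\label{sec:exact}

In this section $G$ is abelian or a M\'etivier group, and we prove Theorem \ref{main}(1). Write $D=D_{q-1}$ and $D'=D_q$. After a common shift, we may assume that all weights are nonnegative. Choose an integer $k$ larger than all of them, and let $\cL$ be a sub-Laplacian. Define the diagonal matrices
\[
L_-=\operatorname{diag}\big(\cL^{k+w_a^{q-1}}\big),\qquad
L_0=\operatorname{diag}\big(\cL^{w_a^q}\big),\qquad
L_+=\operatorname{diag}\big(\cL^{k-w_a^{q+1}}\big).
\]
We use the following variant of the Laplacian of Rumin and Seshadri \cite{RS}:
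\[
\Box=DL_-D^*+L_0D'^*L_+D'L_0 .
\]
It is formally self-adjoint. Its $(a,b)$ entry is homogeneous of degree $m_a+m_b$, where $m_a=k+w_a^q$.

For every nontrivial irreducible unitary $\pi$, the operator $\pi(\Box)$ is injective on smooth vectors. Indeed, the three diagonal matrices are positive definite in $\pi$. So $\Box v=0$ implies $D^*v=0$ and $D'L_0v=0$. By the Rockland condition, $L_0v=Dv'$ for some $v'$. Then $\langle L_0v,v\rangle=0$, and $v=0$.

The graded version of \cite[Theorem A]{DH} says that an operator with this injectivity property has a properly supported left parametrix in the Heisenberg calculus. Taking adjoints, we get an operator $\mathcal Q$ which preserves smoothness and satisfies $\Box\mathcal Q=1-\mathcal R$, with $\mathcal R$ smoothing. Let $f$ be a smooth germ. If $0\leq\chi\leq1$ is a cutoff with small support, equal to $1$ near $e$, then $g=\chi f+\chi\mathcal Rg$ can be solved by a Neumann series, and $g$ is smooth. So $v=\mathcal Qg$ is a smooth solution of $\Box v=f$ near $e$.

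Assume now that $D'f=0$, and put $u=D'^*L_+D'L_0v$. Then
\[
f=D(L_-D^*v)+L_0u,\qquad D^*u=0,\qquad D'L_0u=0.
\]
In particular $\Box u=0$. So Theorem \ref{main}(1) is a consequence of the next two statements, the second applied to $L_0u$.

\begin{thm}
\label{analytic}
Every smooth germ $u$ with $\Box u=0$ is real analytic.
\end{thm}

\begin{lem}
\label{CK}
If $f$ is an analytic germ with $D'f=0$, then $f=Dv$ for an analytic germ $v$.
\end{lem}

Lemma \ref{CK} is a case of the classical existence theory for analytic systems \cite{EGS,Go}. We give a direct argument.

\begin{proof}[Proof of Lemma \ref{CK}]
Let $V_1,\dots,V_d$ be a basis of $\g$ adapted to the grading. In the coordinates $\exp(t_1V_1)\cdots\exp(t_dV_d)$, the derivatives of a germ $F$ at $e$ are the numbers $(V^\alpha F)(e)$.

Let $\mathcal F$ be the free module of rows of length $p_{q-1}$, with basis $e_i$. Let $\mathcal N$ be the submodule of the rows $PD$. By formal exactness, $\phi(PD)=(Pf)(e)$ is a well defined linear functional on $\mathcal N$. It is enough to extend it to $\mathcal F$ with $|\phi(V^\alpha e_i)|\leq C^{|\alpha|+1}|\alpha|!$. Then $(V^\alpha v_i)(e)=\phi(V^\alpha e_i)$ defines an analytic solution.

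Order the monomials $V^\alpha e_i$ first by $|\alpha|$, then lexicographically by $\alpha$, then by $i$. By Dickson's lemma, there are finitely many monic $g_l\in\mathcal N$ such that every leading monomial of an element of $\mathcal N$ is the leading monomial of some $V^\beta g_l$. The remaining monomials span a complement of $\mathcal N$, and we let $\phi$ vanish on them.

We assign to $V^\alpha e_i$ a size $\sigma(\alpha,i)=b_i\kappa_1^{\alpha_1}\cdots\kappa_d^{\alpha_d}$. Since the order is lexicographic, the positive numbers $b_i,\kappa_j$ can be chosen with the following property. In each $g_l$, the nonleading terms of top length, counted with the absolute values of their coefficients, have total size at most a quarter of the size of the leading term. We claim that for large $C_0$ and $C_1$,
\[
|\phi(V^\alpha e_i)|\leq\Sigma(\alpha,i):=C_0C_1^{|\alpha|}\,|\alpha|!\;\sigma(\alpha,i).
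\]

We argue by induction on the order. Let $V^\alpha e_i$ be the leading monomial of $V^\beta g_l$, and let $N=|\alpha|$. The other terms of length $N$ contribute at most $\Sigma(\alpha,i)/4$. Since commutators are central, there are only boundedly many shorter terms, and their exponents are within a bounded distance of $\alpha$. Those of length $N-j$ have coefficients $O(N^j)$. So they contribute at most $CC_1^{-1}\Sigma(\alpha,i)$. Finally, $|\phi(V^\beta g_l)|\leq C^{|\beta|+1}|\beta|!$ because $f$ is analytic. For large $C_0$ and $C_1$, these three bounds add up to at most $\Sigma(\alpha,i)$.
\end{proof}

We turn to Theorem \ref{analytic}, whose scalar case is due to M\'etivier \cite{M}. Use exponential coordinates $y=(x,t)\in\g_1\oplus\g_2$. We must show that no nonzero covector $(\xi,\tau_0)$ at $e$ lies in the analytic wave front set of $u$.

Suppose first that $\xi\neq0$. With respect to the ordinary orders $m_a+m_b$, the principal symbol of $\Box$ at $(\xi,\tau_0)$ is its value in the character $\xi$. This matrix is invertible. So $(\xi,\tau_0)$ is outside the characteristic variety of the $U$-module presented by $\Box$, and hence outside that of each cyclic submodule. Thus each component of $u$ is killed by a scalar operator in $U$ which is noncharacteristic at $(\xi,\tau_0)$. The claim then follows from \cite[Theorem 8.6.1]{Ho}. This also finishes the abelian case.

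Now let $\xi=0$ and $\tau_0\neq0$. Choose linear coordinates on $\g_1=\R^{2n}$ in which $\omega_{\tau_0}(x,v)=2\,Jx\cdot v$, with $J$ the standard complex structure. On functions $e^{i\tau\cdot t}F(x)$, the left invariant field of $v\in\g_1$ acts as
\[
X^\tau_v=\partial_v+\tfrac i2\,\omega_\tau(x,v).
\]
We allow $v$ and $\tau$ to be complex, and we write $\Box_\tau$ for the corresponding action of $\Box$. Fix a coordinate vector $e_a$.

\begin{lem}
\label{gauss}
For complex $\tau$ near $\tau_0$ and all $\zeta\in\C^{2n}$, the equation
\[
\Box_\tau\Phi=g_\zeta e_a,\qquad g_\zeta(x)=\exp(-x\cdot x/2+\zeta\cdot x),
\]
has a solution $\Phi(x,\tau,\zeta)$ which is entire in $x$, holomorphic in $\tau$, and satisfies
\[
|\Phi|\leq C\exp\big(-c|\re x|^2+C|\im x|^2+C|\zeta|^2\big).
\]
\end{lem}

\begin{proof}
Write $X_v=X_v^{\tau_0}$. Express each entry of $\Box$ as a combination of words of length $m_a+m_b$ in a basis of $\g_1$. For a complex matrix $S$, let $\Box^S$ be obtained by substituting $X_{Sv}$ for each letter $v$. Thus $\Box^1=\Box_{\tau_0}$.

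We first invert $\Box^S$. Let $L=-\sum X_v^2$, summed over the standard basis of $\R^{2n}$. Let $\cH^s$ be the Hilbert scale with the norms $\|L^{s/2}F\|_{L^2(\R^{2n})}$. By the Stone--von Neumann theorem, the $X_v$ generate a multiple of the Schr\"odinger representation $\pi$ with central character $\tau_0$. In $\pi$, the operator $L$ is a harmonic oscillator and $\cH^s$ is Shubin's Sobolev scale. The system $\pi(\Box)$ is globally elliptic, because its leading symbol is given by the characters. So it is Fredholm, and its kernel consists of Schwartz functions \cite[Chapter IV]{Sh}. It is injective on these and formally self-adjoint, hence invertible. The operator
\[
\Box^S:\bigoplus_b\cH^{m_b}\to\bigoplus_b\cH^{-m_b}
\]
depends polynomially on $S$. It therefore has a holomorphic inverse for $S$ near $1$.

Let $N=-\Delta+|x|^2$ on $\R^{2n}$. It commutes with $L$, and $[N,X_v]=X_{2iJv}$. So for $\kappa>0$,
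\begin{equation}
\label{inter}
\Box^Se^{-\kappa N}=e^{-\kappa N}\,\Box^{S'},\qquad S'=e^{2i\kappa J}S.
\end{equation}
This holds on finite sums of Hermite functions, and extends to the scale by continuity. Fix $\kappa$ so small that $\Box^{S'}$ is invertible for $S$ near $1$.

The Bargmann transform of $g_\zeta\circ S^{-1}$ is a bounded constant times the exponential of a quadratic form in the Bargmann variable $w$ and in $\zeta$. The part quadratic in $w$ vanishes for $S=1$. In this picture, $e^{\kappa N}$ sends $F(w)$ to $e^{2n\kappa}F(e^{2\kappa}w)$. So for $S$ near $1$, the function $e^{\kappa N}(g_\zeta\circ S^{-1})$ lies in $L^2$, is holomorphic in $S$, and has norm at most $Ce^{C|\zeta|^2}$. By (\ref{inter}),
\[
\Phi_S=e^{-\kappa N}(\Box^{S'})^{-1}e^{\kappa N}(g_\zeta\circ S^{-1})\,e_a
\]
solves $\Box^S\Phi_S=(g_\zeta\circ S^{-1})e_a$. For $F\in L^2$, Mehler's formula and the Cauchy--Schwarz inequality show that $e^{-\kappa N}F$ is entire, with
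\[
|e^{-\kappa N}F(x)|\leq C\|F\|\exp\big(-\tfrac12\tanh(2\kappa)|\re x|^2+\tfrac12\coth(2\kappa)|\im x|^2\big).
\]
So $\Phi_S$ satisfies the required bound. The same is true of $\Phi_S\circ S$ if $S$ is close enough to $1$.

Finally, write $\omega_\tau(x,v)=\omega_{\tau_0}(A_\tau x,v)$. The matrix $A_\tau$ is near $1$ and is self-adjoint for $\omega_{\tau_0}$. So $S=A_\tau^{1/2}$ is holomorphic in $\tau$ and satisfies $\omega_\tau(x,v)=\omega_{\tau_0}(Sx,Sv)$. It follows that $X_v^\tau(F\circ S)=(X_{Sv}F)\circ S$ for entire $F$. We take $\Phi=\Phi_S\circ S$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{analytic}]
Let $\chi$ be a cutoff equal to $1$ near $0$, supported in $|y|<1$ and in the set where $\Box u=0$. For $\la\geq1$ and a complex vector $z=(z',z'')$, put
\[
\phi(y)=\exp\la\big(i\tau_0\cdot t+z\cdot y-|y|^2/2\big).
\]
We use the Bros--Iagolnitzer characterization of the analytic wave front set \cite[Section 6]{Sj}. It reduces our claim to finding $\delta>0$ such that, for each $a$,
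\begin{equation}
\label{FBI}
\langle\chi u,\phi e_a\rangle_{L^2}=O(e^{-c\la})\quad\text{uniformly for }|z|\leq\delta.
\end{equation}

Let $d=\dim\g_2$, and fix a small $\eps>0$. Define $v$ by
\[
v_b=\la^{-\frac{m_a+m_b}2}\Big(\frac\la{2\pi}\Big)^{\frac d2}
\int_{|\tau-\tau_0|\leq\eps}e^{i\la\tau\cdot t-\la(\tau-\tau_0+iz'')^2/2}\,
\Phi_b\big(\sqrt\la\,x,\tau,\sqrt\la\,z'\big)\,d\tau ,
\]
where the integral is over real $\tau$. By homogeneity and Lemma \ref{gauss},
\[
\Box v=e^{\la(z'\cdot x-|x|^2/2)}\Big(\frac\la{2\pi}\Big)^{\frac d2}
\int_{|\tau-\tau_0|\leq\eps}e^{i\la\tau\cdot t-\la(\tau-\tau_0+iz'')^2/2}\,d\tau\;e_a .
\]
Integration over all of $\R^d$ would give exactly $\phi e_a$. So for small $\delta$, we have $\Box v=\phi e_a+O(e^{-c\la})$ on $|y|\leq1$.

To estimate $v$, we deform the contour, keeping its boundary fixed, to
\[
\tau=\tau_0+\sigma+i(\eps^2-|\sigma|^2)\,t,\qquad\sigma\in\R^d,\quad|\sigma|\leq\eps .
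\]
For $|t|\leq1$, the real part of the exponent divided by $\la$ is then at most
\[
-\tfrac12(\eps^2-|\sigma|^2)|t|^2-\tfrac12|\sigma|^2+C\delta\leq-\tfrac12\eps^2|t|^2+C\delta .
\]
Derivatives of $v$ are handled by differentiating before the deformation and using Cauchy's estimates in $x$. With Lemma \ref{gauss}, this gives
\[
|\partial^\alpha v(y)|\leq C_\alpha\la^{C_\alpha}e^{\la(C\delta-c|y|^2)},\qquad|y|\leq1,
\]
where $c$ and $C$ do not depend on $\delta$. Now $\langle\chi u,\Box v\rangle=\langle\Box(\chi u),v\rangle$, and $\Box(\chi u)$ vanishes near $0$. For small $\delta$, this pairing is therefore $O(e^{-c\la})$, and (\ref{FBI}) follows.
\end{proof}

\end{document}
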